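# Crepant resolutions of finite quotients of the known hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite symplectic group actions on hyperkähler manifolds of known deformation type, of dimension at least four, whose quotient has a crepant resolution. The action need not come from a surface or a cubic fourfold. There are exactly five deformation classes. We also classify the symplectic automorphisms of finite order with a fixed component of codimension two in dimension at least six.

## 1. Introduction

Let $X$ be an irreducible symplectic manifold of dimension $2n\ge4$, not necessarily projective. Let $G\ne1$ be a finite group of symplectic automorphisms. Following Kawatani [Ka], call the action *good* if $X/G$ has a Kähler crepant resolution $Y$. We say that $X$ has *known type* if it is of type $K3^{[n]}$, $\mathrm{Kum}_n$, OG6 or OG10.

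Kawatani asked which good actions exist on the Fano variety of lines $F(V)$ of a cubic fourfold $V$, and what $Y$ is. He determined $Y$ in two cases. Five examples are now known. In the table, $\zeta=e^{2\pi i/3}$, $E$ is the Fermat elliptic curve, $w=\mathrm{diag}(\zeta,\zeta^{-1})\in\mathrm{Aut}(E^2)$, $S$ is a K3 surface and $A$ is an abelian surface.

| | $X$ | $G$ | type of $Y$ | source |
|---|---|---|---|---|
| 1 | $F(V)$, with $V=\{f_1(z_0,z_1,z_2)+f_2(z_3,z_4,z_5)=0\}$ | $C_3=\langle\mathrm{diag}(1,1,1,\zeta,\zeta,\zeta)\rangle$ | $\mathrm{Kum}_2$ | [Na], [Ka] |
| 2 | $F(V)$, with $V$ the Fermat cubic | diagonal $C_3^4$ | $K3^{[2]}$ | [Ka] |
| 3 | $S^{[2]}$ | $C_2^4$, acting on $S$ | $K3^{[2]}$ | [Fuj] |
| 4 | $K_2(E^2)$ | $C_3^3=\ker(1-w)\times\langle w\rangle$ | $K3^{[2]}$ | [Ka], [BGMM] |
| 5 | $K_3(A)$ | $C_2^5=A[2]\times\{\pm1\}$ | $K3^{[3]}$ | [Fl] |

**Previous results.** Bertini, Grossi, Mauri and Mazzon [BGMM, Theorem 1.12] proved that 3, 4 and 5 are the only good actions on $S^{[n]}$ or $K_n(A)$ that are *induced from the surface*. They describe this hypothesis as technical, and note that it excludes Example 1. Mazzon [Maz] treated groups acting on a cubic fourfold. She computed $b_2$ and the fundamental group of the regular locus for the terminalizations of $F(V)/G$. We remove both restrictions on the action.

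A *reflection* is a symplectic automorphism of finite order whose fixed locus has a component of codimension two. Such a component is a *mirror*. Call the action of $G$ *reflective* if every stabilizer $G_x$ is generated by reflections with a mirror through $x$.

**Theorem A.** *If $X$ has known type, the following are equivalent.*

1. *The action is good.*
2. *The action is reflective.*
3. *The pair $(X,G)$ is deformation equivalent to one of the five examples.*

*In that case $Y$ has the type given in the table.*

So a crepant resolution of a finite symplectic quotient of a known hyperkähler manifold never has a new deformation type. In Kawatani's setting, his two examples are the only ones (Remark 6.3).

**Theorem B.** *Let $g$ be a reflection of a manifold $X$ of known type and dimension at least six. Then $(X,g)$ is deformation equivalent to $(K_3(A),-1)$. In particular, for every other known type in these dimensions, all finite symplectic quotients are terminal.*

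Theorem B was known for induced automorphisms [BGMM, Theorem 1.4] and for involutions in type $K3^{[n]}$ [KMO]. It was also known for O'Grady's types, as observed in [BGMM]. Indeed, in type OG10 there is no nontrivial finite symplectic action [GGOV]. In type OG6 such actions are trivial on $H^2$ [GOV], and their nontrivial elements have fixed loci of dimension at most two [MW]. We do not consider these two types further.

The five examples and their resolutions are quoted from the literature. What is new is the completeness of the list, the criterion (2), and Theorem B for arbitrary automorphisms.

## 2. Preliminaries

### The easy implications

The implication (1)⇒(2) is Verbitsky's theorem on symplectic quotient singularities [Ve], applied at each point.

The *moving space* of $g\in G_x$ is $(g-1)T_xX$. Two commuting reflections at $x$ have equal or orthogonal moving planes.

Assume (3). The five examples are good, hence reflective, and reflectivity is deformation invariant. The group $G$ is elementary abelian of exponent $p=2$ or $3$. So $X/G$ is locally a product of copies of $\mathbb C^2/C_p$ and a smooth factor. Blowing up the product of the ideals of the images of the mirrors gives, locally, the product of the minimal resolutions. This crepant resolution exists in families, so it has the type in the table. Any other Kähler crepant resolution is bimeromorphic to it, hence deformation equivalent to it by Huybrechts' theorem.

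It remains to prove Theorem B and (2)⇒(3). Every symplectic automorphism has holomorphic Lefschetz number $n+1$, so it has a fixed point. Therefore **a reflective group is generated by reflections**.

### Lattices and deformations

Write $L=H^2(X,\mathbb Z)$, with its Beauville–Bogomolov form. Let $L^G$ be the invariant lattice and $L_G$ its orthogonal complement. Since $G$ fixes a Kähler class and the symplectic form $\sigma$, the lattice $L_G$ is negative definite and of type $(1,1)$.

We have $L=v^\perp$ in the unimodular Mukai lattice $\widetilde L$, with $v$ primitive. In type $K3^{[n]}$, $\widetilde L$ has rank 24 and $v^2=2n-2$. In type $\mathrm{Kum}_n$, $\widetilde L=U^4$ and $v^2=2n+2$. We use two known facts.

**(M)** ([Ma1], [Ma2], [Mo2].) In type $K3^{[n]}$, the parallel transport operators are the orientation-preserving isometries that extend to the Mukai lattices. For $n=2$ every isometry extends. In type $\mathrm{Kum}_n$, the monodromy group consists of the orientation-preserving isometries $g$ that act on $L^*/L$ as the scalar $\det g$. Such a $g$ extends to $\widetilde L$ with $gv=(\det g)v$.

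**(W)** ([BHT], [KLM, Theorem 2.9].) No Kähler class is orthogonal to a nonzero $(1,1)$-class $s\in\widetilde L$ such that

- $s^2\ge-2$ and $0\le(s,v)\le v^2/2$, in type $K3^{[n]}$;
- $s^2\ge0$ and $0<(s,v)\le v^2/2$, in type $\mathrm{Kum}_n$.

Let $\mathrm{Aut}_0(X)$ be the kernel of the action of $\mathrm{Aut}(X)$ on $L$. It deforms with $X$ [HT], and is trivial in type $K3^{[n]}$. The next argument is standard; compare [Mo1].

**Lemma 2.1.** *Suppose a parallel transport operator carries the image of $G$ in $O(H^2(X))$ onto the image of $G'$ in $O(H^2(X'))$. Then $(X,G\cdot\mathrm{Aut}_0(X))$ and $(X',G'\cdot\mathrm{Aut}_0(X'))$ are deformation equivalent.*

*Proof.* The period domain of $L^G$ is connected. The periods with Picard lattice exactly $L_G$ form the complement of countably many hypersurfaces, which is dense and path connected.

The lattice $L_G$ contains no wall divisor, because $X$ has an invariant Kähler class. Wall divisors are deformation invariant [AV]. So at each of these periods the Kähler cone is the positive cone. By the Torelli theorem [Ma1], there is a unique marked manifold with this period in the given component, and the image of $G$ is induced by its automorphisms. These automorphisms extend over the invariant local deformation spaces. Deform both pairs slightly to such periods, and join the periods by a path of such periods. ∎

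**Lemma 2.2.** *A mirror $F$ of $g$ satisfies $\int_X[F]^2\omega^{2n-4}>0$ for every $g$-invariant Kähler class $\omega$. If $g\in\mathrm{Aut}_0(X)$, then $H^2(X,\mathbb Q)\to H^2(F,\mathbb Q)$ is injective.*

*Proof.* For the Ricci-flat metric in $\omega$, the mirror is a hyperkähler submanifold. Harmonic primitive $(1,1)$-forms are $SU(2)$-invariant, so they restrict to primitive forms on $F$. Hence the Lefschetz decomposition of $[F]$ is $\eta+c\omega^2$, with $\eta$ primitive of type $(2,2)$ and $c>0$. The Hodge–Riemann relations give the first claim.

If $g\in\mathrm{Aut}_0(X)$, then $F$ deforms with $X$. Fujiki's relation gives $\int_F\alpha^{2n-2}=c'(\alpha,\alpha)^{n-1}$ with $c'>0$, which proves the second claim. ∎

## 3. Type $K3^{[n]}$ with $n\ge3$

**Proposition 3.1.** *These manifolds have no reflections.*

*Proof.* A nontrivial power of a reflection is a reflection. So suppose that $g$ is a reflection of prime order $p$. The fixed components of a symplectic involution have dimension at most $n$ [KMO], so $p$ is odd. By (M), $g$ extends to $\widetilde L$ fixing $v$. The idea of studying fixed loci through autoequivalences comes from [BO].

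*Step 1: reduction to a moduli space.* Deform $(X,g)$ so that the period plane is rational, and choose an invariant ample class $h$. The algebraic part of $\widetilde L$ has rank 22, so it contains $U$. Hence $\widetilde L$ is the Mukai lattice of a projective K3 surface $S$.

By (W), no algebraic $(-2)$-class is orthogonal to both $h$ and $v$. By [Br], one of the functions $(\pm h+iv,\,\cdot\,)$ is therefore the central charge of a stability condition in the distinguished component. Huybrechts [Huy] identifies the symplectic autoequivalences fixing this stability condition with the isometries of $\widetilde L$ fixing the period and the central charge. So $g$ lifts to such an autoequivalence $\Phi$, with $\Phi^p\cong\mathrm{id}$.

A strictly semistable object of class $v$ would have a stable factor whose class violates (W). Thus all semistable objects of class $v$ are stable. Their moduli space is a projective manifold of type $K3^{[n]}$ with second cohomology $v^\perp$ [BM]. By (M) and Lemma 2.1, we may assume that $X$ is this moduli space and that $\Phi$ induces $g$.

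*Step 2: a nonzero trace.* Let $\mathcal U$ be a twisted universal object on $S\times X$. Fix a point $x=[\mathcal E]$ on a mirror $F$, and put
$$K=Rp_{X*}R\mathcal Hom(\mathcal U,p_S^*\mathcal E).$$
Each $a\in\mathrm{Ext}^k(\mathcal E,\mathcal E)$ induces $K(a):K\to K[k]$. The Yoneda product on $\mathrm{Ext}^1(\mathcal E,\mathcal E)=T_xX$ takes values in a line and is the symplectic form. We claim that
$$\operatorname{tr}K(ab)=c\,\sigma(a,b)\,\bar\sigma\in H^2(X,\mathcal O_X),\qquad c\ne0.\tag{3.1}$$

To see this, let $x$ vary, obtaining a complex on $X\times X$. We may untwist it using quasi-universal objects, which only rescales traces. Its Kodaira–Spencer class in the direction $a$ is $K(a)$. By the Atiyah-class formula for the Chern character, the left side of (3.1) is a nonzero multiple of the $H^{2,0}\otimes H^{0,2}$ component of $\mathrm{ch}_2$, evaluated on $(a,b)$. By Grothendieck–Riemann–Roch, that component is a nonzero multiple of $\theta(\sigma_S)\otimes\theta(\bar\sigma_S)$, where $\theta:v^\perp\to H^2(X)$ is the Mukai isomorphism. This proves (3.1).

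*Step 3: decomposition along the mirror.* The families $\Phi(\mathcal U|_F)$ and $\mathcal U|_F$ differ by a $p$-torsion line bundle on $F$. They become isomorphic on a connected finite étale cover $F'\to F$. Choose such an isomorphism and a point $x'$ over $x$. Restriction to $x'$ gives $\Phi\mathcal E\cong\mathcal E$.

These two isomorphisms define an automorphism $\gamma$ of $K|_{F'}$ with
$$\gamma K(a)\gamma^{-1}=K(dg(a))\qquad(a\in T_xX).$$
The objects are simple, so $\gamma^p$ is a scalar. It equals 1 because $\gamma$ fixes $\mathrm{id}_{\mathcal E}$ in the fibre at $x'$. Thus $K|_{F'}=\bigoplus_{\lambda^p=1}K_\lambda$.

Let $\xi^{\pm1}$ be the nontrivial eigenvalues of $dg$, with eigenvectors $a$ and $b$. Then $\eta=ab=-ba$ spans $\mathrm{Ext}^2(\mathcal E,\mathcal E)$. Graded cyclicity of the trace gives
$$\operatorname{tr}(\gamma^kK(a)K(b))=\xi^k\operatorname{tr}(K(a)\gamma^kK(b))=-\xi^k\operatorname{tr}(\gamma^kK(b)K(a)).$$
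So $\operatorname{tr}(\gamma^kK(\eta))=0$ for $0<k<p$. Hence $K(\eta)$ has the same trace on all $p$ summands. By (3.1), this trace is a nonzero multiple of $\bar\sigma|_{F'}$.

*Step 4: the contradiction.* Let $F^\circ\subset F'$ be the complement of the preimage of $x$. By stability, $K[1]$ is locally free on $F^\circ$. At $x'$, the eigenvalue $\xi$ occurs once in $\mathrm{Ext}^1(\mathcal E,\mathcal E)$, and does not occur in $\mathrm{Ext}^0$ or $\mathrm{Ext}^2$. So $K_\xi[1]$ is a twisted *line bundle* on $F^\circ$, and its Ext algebra is $H^*(F^\circ,\mathcal O)$.

We can also write $\eta=a'b'$ with $a',b'\in T_xF$. These classes preserve $K_\xi$. Therefore $\bar\sigma|_{F^\circ}$ is a product of two classes in $H^1(F^\circ,\mathcal O)$.

Since $\dim F'\ge4$, removing finitely many points does not change $H^1(\mathcal O)$ or $H^2(\mathcal O)$. So $\bar\sigma|_{F'}$ is also such a product, and its square is zero. This is impossible on a compact Kähler symplectic manifold of dimension at least four. ∎

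## 4. Kummer type

Let $X$ have type $\mathrm{Kum}_n$, and put $m=n+1\ge3$. By [BNS], $\mathrm{Aut}_0(X)=\Gamma\rtimes\{\pm1\}$, where $\Gamma\cong(\mathbb Z/m)^4$ is the group of translations. On $A^{[m]}$, a translation $t$ of order $d$ fixes $(A/\langle t\rangle)^{[m/d]}$. Hence
$$X^t\text{ has pure codimension }2m(1-1/d).\tag{4.1}$$

The space $H^3(X,\mathbb R)$ is the 8-dimensional spin representation of the subalgebra $\mathfrak{so}(H^2)$ of the Looijenga–Lunts–Verbitsky algebra [GKLR]. A finite symplectic group fixes a positive 3-space in $H^2(X,\mathbb R)$ and acts on its orthogonal complement $W\cong\mathbb R^4$.

If $\det(g|L)=1$, Schur's lemma shows that $g$ acts on $H^3$ as one of the two lifts of $g|W$ to the spin group. Call this lift
$$\bar g\in\mathrm{Spin}(W)=SU(2)\times SU(2).$$
The homomorphism $g\mapsto\bar g$ kills exactly the translations. If $a,b$ are the traces of the two components of $\bar g$, then
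$$\operatorname{tr}(g|H^2)=3+ab,\qquad\operatorname{tr}(g|H^3)=2(a+b).\tag{4.2}$$

**Lemma 4.1.** *A symplectic involution $g$ has determinant 1 on $L$. So $\bar g=(\pm1,\pm1)$, and $g$ acts on $W$ as $\pm1$. If $n=3$, then $g\in\mathrm{Aut}_0(X)$.*

*Proof.* Suppose the determinant is $-1$. By (M), the $(-1)$-eigenlattice $N\subset\widetilde L$ contains $v$. It is even and 2-elementary, of signature $(1,1)$ or $(1,3)$. By Nikulin's classification [Ni], it is $\langle2\rangle\oplus\langle-2\rangle$ or $U(c)\oplus\langle-2\rangle^e$, with $c\in\{1,2\}$ and $e\in\{0,2\}$. To contradict (W), we find an isotropic $s\in N$ with $0<(s,v)\le v^2/2$.

In the first case write $v=(r,y)$ with $r>y\ge0$, and take $s=(1,1)$. Then $(s,v)=2(r-y)\le r^2-y^2$.

In the second case write $v=(r,y,t)$ with $y\in\mathbb Z^e$ and $v^2=2crt-2|y|^2$. Choose $r>0$ minimal in the $O(N)$-orbit of $v$. Transvections fix $r$ and replace $y$ by $y+rz$, for any $z\in\mathbb Z^e$ with $|z|^2$ divisible by $c$. So we may assume $|y|^2\le cr^2/2$. Minimality gives $t\ge r$, hence $v^2\ge cr^2$. The vector $s=(0,0,1)$ has $(s,v)=cr$. This is at most $v^2/2$ if $r\ge2$, and also if $r=1$, since $v^2\ge6$.

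Now let $n=3$ and suppose $g|W=-1$. The lattice $\widetilde L^g$ is even, positive definite and 2-elementary of rank 4, so it is $D_4$ or $\langle2\rangle^4$. The lattice $D_4$ has no primitive vector of square 8. So we may take $v=(1,1,1,1)\in\langle2\rangle^4$, and $L_g=\langle-2\rangle^4$.

Put $y=(1,1,1,1)\in L_g$. The classes $v/2$ and $y/2$ are the only nonzero isotropic elements of the two discriminant groups. Hence $s=(v+y)/2\in\widetilde L$. It has $s^2=0$ and $(s,v)=4$, contradicting (W). ∎

**Lemma 4.2.** *Let $g$ be symplectic of prime order $p$, and suppose $g$ centralizes $\Gamma$. If $m\ge5$, or if $m=4$ and $p$ is odd, then $g\in\mathrm{Aut}_0(X)$.*

*Proof.* The spectral sequence for $\Gamma$-equivariant cohomology gives an $\mathrm{Aut}(X)$-equivariant map
$$d_3:L\to H^3(\Gamma,\mathbb Z)=\mathrm{Hom}(\wedge^2\Gamma,\mathbb C^*)\cong(\mathbb Z/m)^6.$$
Up to sign, it sends the class of a line bundle to the commutator pairing of its theta group, studied in [OG].

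On $K_n(A)$, the line bundle induced by $\ell\in\mathrm{NS}(A)$ has pairing
$$(\lambda/m,\lambda'/m)\mapsto\exp(\pm2\pi i\,\ell(\lambda,\lambda')/m),\qquad\lambda,\lambda'\in H_1(A,\mathbb Z).$$
This can be computed on $\{\sum x_i=0\}\subset A^m$, by lifting the translation to $(\lambda/m,\dots,\lambda/m,\lambda/m-\lambda)$. By deforming $A$ and by linearity, the formula holds for all $\ell\in H^2(A,\mathbb Z)$.

So $d_3$ is onto, and its kernel is $\mathbb Z\delta+mL$ for some $\delta$. By hypothesis $(g-1)L$ lies in this kernel. Hence $\wedge^2(g-1)\equiv0\pmod m$.

Suppose $g|L\ne1$. Since its determinant is 1, it has a pair of eigenvalues $\xi,\xi^{-1}\ne1$, counted with multiplicity. Then $|1-\xi|^2/m$ is a nonzero algebraic integer all of whose conjugates have absolute value less than 1. This is impossible. ∎

**Lemma 4.3.** *If $m\ge5$, then $\Gamma$ acts trivially on $H^4(X,\mathbb Q)$. If $m=4$, then $2\Gamma$ does.*

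*Proof.* Take $X=K_n(A)$. By the decomposition theorem [GS], $H^4$ is a sum of subspaces of the groups $H^{4-2(m-l)}(A_\nu)$. Here $\nu=(\nu_1,\dots,\nu_l)$ runs over the partitions of $m$, and
$$A_\nu=\{x\in A^l:\textstyle\sum\nu_ix_i=0\}.$$
The group $\Gamma$ acts on $A_\nu$ by translations, and $A_\nu$ is connected if $\gcd(\nu)=1$. For $m\ge4$, the only other partition with $m-l\le2$ is $(2,2)$. In that case $(t,t)$ lies in the identity component whenever $2t=0$. ∎

**Proof of Theorem B.** By Proposition 3.1, only Kummer type with $m\ge4$ remains. First let $g$ be a reflection of prime order $p$, with mirror $F$. We show that $g\in\mathrm{Aut}_0(X)$.

Let $t\in\Gamma$ act trivially on $H^4$. By Lemma 2.2, $F$ and $tF$ meet at some point $x$. The commutator $u=(tgt^{-1})g^{-1}$ is a translation fixing $x$. Its moving space lies in the sum $M$ of the moving planes of $g$ and $tgt^{-1}$, so has dimension at most 4.

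If $m\ge5$, then (4.1) forces $u=1$. So $g$ centralizes $\Gamma$, and Lemma 4.2 applies.

If $m=4$, we may assume that $p$ is odd, by Lemma 4.1. Take $t\in2\Gamma$ and suppose $u\ne1$. By (4.1), $u$ and $gug^{-1}$ are involutions with the same moving space $M$, so they are equal. But $[2\Gamma,g]$ contains no nontrivial element commuting with $g$, because $p$ is odd. So $g$ centralizes $2\Gamma$. Having odd order, it then centralizes $\Gamma$, and Lemma 4.2 applies.

The group $\mathrm{Aut}_0(X)$ deforms to a group of induced automorphisms. It contains reflections only for $n=3$, and these are the sixteen maps $x\mapsto t-x$ with $t\in A[2]$ ([BGMM], [Fl]). They are conjugate to $-1$ under $\Gamma$.

Finally, a reflection of arbitrary order shares its mirror with a power of prime order. By Lemma 2.2 it acts trivially on $H^2$, so it is one of the sixteen. ∎

**Proof of Theorem A in dimension at least six.** Let $G$ be reflective. By Theorem B we may assume that $X=K_3(A)$ and $-1\in G\subset A[2]\times\{\pm1\}$.

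A subgroup $B\subset A[2]$ of order 4 defines a point of $X$. Its stabilizer in $A[2]\times\{\pm1\}$ is $B\times\{\pm1\}$. At this point $-1$ has a 6-dimensional moving space, so the stabilizer in $G$ needs at least three independent reflections. Hence $B\subset G$ for every $B$, and we get Example 5. ∎

## 5. Tools for fourfolds

Let $\dim X=4$. Every mirror is a K3 surface or a complex torus. We use Nikulin's results on finite symplectic automorphisms of K3 surfaces: they have order at most 8 and have fixed points, exactly 8 for order 2 and exactly 6 for order 3.

A fixed point of $g$ has *type* $(\lambda,\mu)$ if the tangent eigenvalues are $\lambda^{\pm1},\mu^{\pm1}$. Put $\phi_\lambda=(2-\lambda-\lambda^{-1})^{-1}$. For $\lambda$ of order $2,3,4,6$ this equals $\frac14,\frac13,\frac12,1$. The two values for order 5 have sum 1 and product $\frac15$.

Let $t_k$ be the trace of $g\neq1$ on $H^k$. As in [Ca] and [HM1], we apply the holomorphic Lefschetz formula, here to $\mathcal O$ and to $4\mathcal O-\Omega^1$:
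$$3=\sum_x\phi_\lambda\phi_\mu+\sum_F\Big(\frac{\phi_F\,e(F)}{12}+\big(3\phi_F^2-\tfrac12\phi_F\big)[F]^2\Big),\tag{L0}$$
$$8+2t_2-\tfrac12t_3=\sum_x(\phi_\lambda+\phi_\mu)+\sum_F\big(\phi_F+\tfrac1{12}\big)e(F).\tag{L1}$$
Here $x$ runs over the isolated fixed points and $F$ over the mirrors. The number $\phi_F$ is $\phi$ of the normal eigenvalue, and $e$ is the Euler number. By Lemma 2.2, every point and every mirror contributes positively to (L0).

**Lemma 5.1.** *Let $H\subset Sp_4(\mathbb C)$ be a finite group generated by reflections. Assume that all its reflections have order 2 or 3.*

*(a) $H$ has no element of type $(i,-1)$.*

*Assume moreover that $H$ has no element of order 4.*

*(b) $H=O\rtimes P$, with $O$ abelian of odd order and $P$ elementary abelian of order at most 4. If $-1\in H$, then $|P|=4$.*

*(c) If $H$ has no reflection of order 3, then every reflection inverts $O$, and every element of $O$ has type $(\lambda,\lambda)$.*

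*(d) If $H$ contains $-1$ and a reflection $\tau$ of order 3, it contains a reflection of order 3 outside $\langle\tau\rangle$.*

*Proof.* (a) Let $u$ have type $(i,-1)$. Then $-1\notin H$, since $-u$ is a reflection of order 4.

Conjugate $H$ into the compact group $Sp(2)$. It acts by conjugation on the 5-dimensional space of traceless quaternionic Hermitian $2\times2$ matrices. The unit vectors of this space are the reflections of order 2. Such a vector $j$ acts as $+1$ on $\mathbb Rj$ and as $-1$ on $j^\perp$. So the vectors $\pm j$, for $j\in H$ a reflection of order 2, form a finite root system, possibly non-crystallographic.

Orthogonal roots anticommute, which would give $-1\in H$. Hence the root system has rank at most 2. It contains $j=u^2$.

If the rank is 2, then $u$ preserves the plane of roots and fixes $j$. So $u^2$ acts trivially on that plane, whereas $j$ does not. If the rank is 1, then $j$ is central and $H$ preserves its two eigenplanes. Being generated by reflections, $H$ is then a product of two subgroups of $SL_2$. One component of $u$ is a reflection of order 4 in $H$. Both cases are contradictory.

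(b) A Sylow 2-subgroup $P$ is elementary abelian. So $|P|\le4$, and $-1\in P$ if $|P|=4$. Its normalizer therefore centralizes it, and Burnside's theorem gives a normal complement $O$. The nontrivial irreducible representations of a group of odd order have odd dimension and are not self-dual. So $\mathbb C^4$ is a sum of characters of $O$, and $O$ is abelian. If $-1\in H$, then $H\ne O$. So $H$ contains a reflection of order 2, and $|P|=4$.

(c) Let $j$ be a reflection, and take $P\ni j$. Then $H=C_O(j)\times([O,j]\rtimes P)$. As $H$ is generated by involutions, $C_O(j)=1$, so $j$ inverts $O$. For $1\ne u\in O$, the dihedral group $\langle u,j\rangle$ acts by a sum of two 2-dimensional irreducible orthogonal representations. They are isomorphic, because the sum is symplectic.

(d) By (b), $H$ contains a reflection $j$ of order 2. If $j$ normalized $\langle\tau\rangle$, then $j$ or $-j$ would have the same moving plane as $\tau$. This would give a reflection of order 6. So $j\tau j\notin\langle\tau\rangle$. ∎

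## 6. Type $K3^{[2]}$

We use the following results on symplectic automorphisms of prime order ([Ca], [Mo1], [HM1, §4]).

- An involution deforms to a natural one. It has $t_2=7$, and fixes a K3 surface and 28 points.
- An element of order 3 either has $t_2=5$ and exactly 27 fixed points, or has $t_2=-4$. In the second case it is a reflection, and its coinvariant lattice has rank 18 and discriminant group $C_3^5$.
- An element of prime order $p\ge5$ has finitely many fixed points, 14 if $p=5$.

### Reflections

The next lemma follows an argument of Laza and Zheng [LZ].

**Lemma 6.1.** *If $G$ fixes a class $h$ of square 6 and divisibility 2, then $(X,G)$ deforms to $(F(V),G)$, with $G$ acting on a smooth cubic $V$.*

*Proof.* The lattice $L_G$ has no vector of square $-2$. Suppose $r\in L_G$ has square $-6$ and divisibility 3 in $h^\perp$. Choose $g$ with $gr\ne r$. Since $G$ acts trivially on the discriminant group of $h^\perp$, we have $(r-gr)/3\in L_G$. Its square is negative, even, and at least $-24/9$. So it equals $-2$, a contradiction.

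By the Laza–Looijenga theorem, a very general invariant period in $h^\perp$ is therefore the period of a smooth cubic. The group $G$ acts on this cubic by Voisin's Torelli theorem. Now apply Lemma 2.1. ∎

Let $\tau$ be a reflection of order 3. Then $L^\tau$ has rank 5 and discriminant group $C_2\times C_3^5$. So $L^\tau=M(3)$, with $M$ even of signature $(3,2)$ and determinant 2. Thus $M=U^2\oplus\langle2\rangle$. The generator of the last summand satisfies the hypothesis of Lemma 6.1, since $L^\tau\oplus L_\tau$ has odd index in $L$.

By Fu's classification [Fu], a reflection of order 3 that comes from a cubic is Example 1. Hence **$(X,\langle\tau\rangle)$ deforms to Example 1**. There the fixed locus is the product of the plane cubics $\{f_1=0\}$ and $\{f_2=0\}$. So $X^\tau$ is a single torus.

Let $g$ be a reflection of order $p\in\{2,3\}$, with mirror $F_g$. Let $\pi_g$ be the projector onto $L^g\otimes\mathbb Q$. Then
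$$\int_{F_g}\alpha\beta=p\,(\pi_g\alpha,\beta).$$
Indeed, restriction to $F_g$ kills $L_g$. On $L^g$, the form $\int_{F_g}\alpha^2$ vanishes on an open subset of the period quadric, so it is a multiple of $(\alpha,\alpha)$. For a natural involution, an invariant class on $S$ restricts to its push-forward to the quotient K3 surface, so the multiple is 2. In Example 1 the Plücker class restricts to a class of square 18, so the multiple is 3.

Identify $H^4(X,\mathbb Q)=\mathrm{Sym}^2H^2$ with the self-adjoint operators on $H^2$. By Fujiki's relation, the intersection form is $\operatorname{tr}B\operatorname{tr}B'+2\operatorname{tr}BB'$. So if $\int_F\alpha\beta=(Q\alpha,\beta)$, and likewise for $F'$, then
$$F\cdot F'=\tfrac12\operatorname{tr}QQ'-\tfrac1{50}\operatorname{tr}Q\operatorname{tr}Q'.$$
For involutions $\iota,\iota'\in G$ and reflections $\tau,\tau'\in G$ of order 3, this gives
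$$\begin{aligned}F_\iota\cdot F_{\iota'}&=\tfrac12\big(1+t_2(\iota\iota')\big),\\ F_\iota\cdot F_\tau&=3\operatorname{tr}(\pi_\iota\pi_\tau)-9\le6,\\ F_\tau\cdot F_{\tau'}&=\tfrac92\big(\operatorname{tr}(\pi_\tau\pi_{\tau'})-1\big)\ge9.\end{aligned}\tag{6.1}$$
The inequalities hold because the projectors are orthogonal for a $G$-invariant Euclidean metric, $\pi_\tau$ has rank 5, and $L^G$ has rank at least 3.

In particular $F_\iota^2=12$ and $F_\tau^2=18$. A mirror with normal eigenvalue $i$ or $e^{2\pi i/9}$ would then contribute more than 3 to (L0). A mirror of an element of order 6 would be both a K3 surface and a torus. So **all reflections have order 2 or 3**, and the pointwise stabilizer of a mirror has order 2 or 3.

### Reflective groups

**Proposition 6.2.** *A reflective group $G$ is $C_2^4$, or $C_3$ generated by a reflection, or $C_3^4$ with ten reflection subgroups of order 3.*

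*Proof.* An element $g$ of order 4 would act on the K3 surface $F_{g^2}$ as a nontrivial involution. It would have a fixed point of type $(i,-1)$, contradicting Lemma 5.1(a). So $G$ has no element of order 4, and all of Lemma 5.1 applies to its stabilizers.

*Step 1: reflections of order 3.* Let $\mathcal R$ be the set of reflection subgroups of order 3, and put $r=|\mathcal R|$. Any two of their mirrors meet, by (6.1). So the subgroups commute, by Lemma 5.1(b). They generate a normal elementary abelian group $T$.

Suppose $r\ge2$. Two distinct mirrors meet transversally, and no three meet at a point. Two members of $\mathcal R$ generate a group $C_3^2$. Its other two subgroups of order 3 have isolated fixed points, so their generators have $t_2=5$. The invariant lattice of this $C_3^2$ has rank $(23-4\cdot4+4\cdot5)/9=3$. By (6.1), the two mirrors meet in 9 points.

It follows that $L^T$ has rank 3 as well. Averaging traces gives $3|T|=23-8r+5(|T|-1-2r)$, that is,
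$$|T|=9(r-1).$$
So $T$ has $(7r-10)/2$ subgroups of order 3 outside $\mathcal R$, each with 27 fixed points. Every intersection point of two mirrors is fixed by two of them. Therefore
$$27\cdot\frac{7r-10}2\ge18\binom r2,$$
with equality if $T$ is reflective. This inequality says $(2r-3)(r-10)\le0$.

We conclude that $r\in\{0,1,2,4,10\}$. If $|G|$ is odd, then $G=T$ is reflective. So $r=1$ and $G=C_3$, or $r=10$ and $G=C_3^4$.

*Step 2: involutions.* From now on $|G|$ is even. Let $P$ be a Sylow 2-subgroup; it is elementary abelian. For an involution $\iota$, let $\kappa(\iota)$ be the number of Klein four-groups containing it.

By Lemma 5.1(b), each of the 28 isolated fixed points of $\iota$ lies in $F_j\cap F_{\iota j}$ for some Klein group $\langle\iota,j\rangle$. This intersection is transversal. By (6.1) it consists of 4 points, all isolated fixed points of $\iota$. Thus
$$\kappa(\iota)\ge7.\tag{6.2}$$

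*Step 3: no involution $\iota$ normalizes a group $\langle\tau\rangle\in\mathcal R$.* If $\iota$ inverts $\tau$, then (6.1) gives $F_\iota\cdot F_{\iota\tau}=-3/2$, which is absurd.

Suppose $\iota$ commutes with $\tau$. Since $\iota\tau$ has a fixed point, $\iota$ acts on the torus $F_\tau$ as $-1$, with 16 fixed points. The surface $F_\iota$ meets $F_\tau$ transversally, in at most 6 points by (6.1). So at least 10 of the 16 points are isolated fixed points of $\iota$ on $X$.

By Lemma 5.1(d), each of these lies on the mirror of another member $\langle\tau'\rangle$ of $\mathcal R$. On $F_\tau$, two fixed points of $\tau'$ differ by 3-torsion, while two fixed points of $\iota$ differ by 2-torsion. So different points give different subgroups. Then $r\ge11$, contradicting Step 1.

*Step 4: $r=0$.* Suppose not. By Steps 2 and 3, $|P|\ge4$ and $P$ acts freely on $\mathcal R$. Hence $r=|P|=4$.

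The involutions of $G$ act on $\mathcal R$ as double transpositions, and the reflections of order 3 act trivially. So $G=O\rtimes P$, where $O$ is the kernel of the action on $\mathcal R$. The group $O$ has odd order, so it centralizes $T$.

Every $g\in O$ of order 3 lies in $T$. Otherwise all elements of $gT$ would have $t_2=5$. But their average trace is the trace of $g$ on $L^T$, which is 3.

Fix $1\ne\iota\in P$. The group $C_O(\iota)$ acts faithfully and symplectically on the K3 surface $F_\iota$. It has a central element $\tau\cdot\iota\tau\iota$ of order 3. Since its elements have odd order at most 8, it has exponent 3. So $C_O(\iota)=C_T(\iota)$.

Now $\kappa(\iota)$ is the number of Sylow 2-subgroups of $C_T(\iota)\rtimes P$, namely $[C_T(\iota):C_T(P)]$. This is at most 3, because $T$ is a quotient of $\mathbb F_3[P]$. This contradicts (6.2).

*Step 5: $G=C_2^4$.* A nontrivial element of odd order commuting with an involution $\iota$ would fix a point of $F_\iota$. This contradicts Lemma 5.1(c). So $C_G(\iota)=P$ for $1\ne\iota\in P$.

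The stabilizer of an isolated fixed point of $\iota$ centralizes $\iota$, so it is a Klein group. Hence $\kappa(\iota)=7$ and $|P|=16$.

Suppose $G\ne P$, and choose an involution $j\notin P$. For $1\ne\iota\in P$, the product $\iota j$ has odd order. Otherwise the involution $z\in\langle\iota j\rangle$ would satisfy $z\in C_G(\iota)=P$ and $j\in C_G(z)=P$.

So all 15 involutions of $P$ are conjugate to $j$. An element conjugating one of them to another normalizes their common centralizer $P$. Thus $G$ has an element $g$ of order 5. By Lemma 5.1(c), its 14 fixed points have types $(\lambda,\lambda)$. Adding (L0) for $g$ and $g^2$ gives $6=14\cdot\frac35$, which is false. ∎

### Uniqueness up to deformation

The case $G=C_3$ was settled above.

**The case $C_3^4$.** Take reflections $\tau,\tau'$ generating different subgroups, and write $L^\tau=M(3)$ as before. The coinvariant lattice of $\tau'$ on $M$ has rank 2, so it is $A_2(-k)$ for some $k$. Its sum with $M^{\tau'}$ has index 1 or 3 in $M$. Comparing determinants gives index 3, $k=1$ and $\det M^{\tau'}=6$.

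The only even positive definite lattice of rank 3 and determinant 6 is $A_2\oplus\langle2\rangle$. The generator of its last summand lies in $L^G$, and has square 6 and divisibility 2 in $L$. By Lemma 6.1 we may assume that $G$ acts on a cubic $V=\{f_1+f_2=0\}$, with $\tau$ as in Example 1.

The element $\tau'$ preserves both plane cubics and has nine fixed points on their product. So each curve has an automorphism of order 3 with a fixed point. Hence $V$ is the Fermat cubic.

Each member of $\mathcal R$ corresponds to a splitting of the Fermat form into two ternary cubics. The Hessian is a multiple of $z_0\cdots z_5$, and is the product of the two smaller Hessians. So the splitting comes from a partition of the coordinates. There are ten such partitions, and $G$ is the group of Example 2.

**The case $C_2^4$.** Averaging traces gives $\operatorname{rk}L^G=8$. By [HM1, §2], $L_G(-1)$ is the coinvariant lattice of an action of $G$ on the Leech lattice, with fixed lattice of rank 9.

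In [HM2, Table 1], exactly two lattices of rank 9 have a pointwise stabilizer of order at least 16. They are nos. 10 and 11, of genus $2_{II}^{+6}8_1^{+1}$ and $2_{II}^{+8}4_1^{+1}$. Both stabilizers have order 16. So $G$ is the full group of isometries of $L_G$ that act trivially on its discriminant group.

In both discriminant forms, the elements of order 2 have integral square. Since $(v/2)^2=\frac12$, the lattice $L_G\oplus\mathbb Zv$ is primitive in $\widetilde L$. Its complement $L^G$ has rank 8, which excludes no. 11.

So $L^G$ is indefinite, and its discriminant group is a 2-group whose form has the discriminant form of $U(2)$ as a summand. By [Ni, Theorem 1.14.2], $L^G$ is unique in its genus, and all isometries of its discriminant form lift. Hence the primitive embedding of $L_G\oplus\mathbb Zv$ is unique up to isometry. By Lemma 2.1, $(X,G)$ deforms to Example 3.

This proves Theorem A in type $K3^{[2]}$.

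**Remark 6.3.** In Example 3, the genus above shows that all squares in $H^2(S,\mathbb Z)^G$ are divisible by 4. A primitive invariant class of divisibility 2 has the form $2\ell+k\delta$, with $\ell\in H^2(S,\mathbb Z)^G$, $\delta^2=-2$ and $k$ odd. Its square is $-2$ modulo 16, so it is not 6. Hence the only good actions that come from a cubic fourfold are Kawatani's Examples 1 and 2.

## 7. Type $\mathrm{Kum}_2$

Let $I$ be the set of 81 involutions in $\mathrm{Aut}_0(X)$. The group $\Gamma$ acts simply transitively on $I$ by conjugation. Each element of $I$ fixes a K3 surface of self-intersection 4, and 36 points. The differences of the classes of these 81 surfaces span an 80-dimensional complement to $\mathrm{Sym}^2H^2$ in $H^4(X,\mathbb Q)$ [HT].

Let $I^g$ be the set of elements of $I$ commuting with $g$, and put $f(g)=|I^g|$. Then
$$t_4=\tfrac12\big(t_2(g)^2+t_2(g^2)\big)+f(g)-1.$$
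For $g$ of determinant 1, formula (4.2) now computes the left side of (L1) and the Euler number $e(X^g)=2+2t_2-2t_3+t_4$:

| $\{a,b\}$ | $\{-2,2\}$ | $\{-1,2\}$ | $\{-1,-1\}$ | $\{0,2\}$ | $\{0,-2\}$ | $\{1,-1\}$ |
|---|---|---|---|---|---|---|
| left side of (L1) | 6 | 9 | 18 | 12 | 16 | 12 |
| $e(X^g)$ | $3+f$ | $f$ | $27+f$ | $3+f$ | $19+f$ | $9+f$ |

By (4.2), $a+b$ and $ab$ are rational. So $\bar g$ cannot have order 9 or prime order at least 7.

### Elements of small order

Let $N$ be the number of isolated fixed points of $g$, and $k$ the number of its K3 mirrors.

**Order 2.** By Lemma 4.1, either $g\in I$ or $\{a,b\}=\{-2,2\}$. Call involutions of the second kind *toral*; we need not decide whether they occur. For them (L1) reads $6=N/2+8k$. So $N=12$, all mirrors are tori, and $f=9$.

**Order 3.** *No element has $\{a,b\}=\{-1,2\}$.* Such an element $g$ would have $g^3\in\Gamma$. If $g^3=1$, then (L1) reads $9=2N/3+10k$, which has no solution. If $g^3\ne1$, then $X^g$ is finite and $f=0$. The table then makes $X^g$ empty, which is impossible.

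It follows that the image in $SU(2)^2$ of a finite symplectic group of determinant 1 has Sylow 3-subgroups of order at most 3.

Let $\rho$ be a reflection of order 3. It is not a translation, by (4.1). So $a=b=-1$. The lattice $L_\rho$ is 3-elementary of rank 2, hence is $A_2(-1)$.

If $L_\rho\oplus\mathbb Zv$ were not primitive, $\widetilde L$ would contain $s=v/3+y$ with $y\in L_\rho^*$ and $y^2=-2/3$. Then $s^2=0$ and $(s,v)=2$, contradicting (W). So this sublattice is primitive, and its embedding in $U^4$ is unique up to isometry [Ni, Theorem 1.14.4].

Thus the action of $\langle\rho\rangle$ on $L$ is isometric to that of $\langle w\rangle$ on $H^2(K_2(E^2),\mathbb Z)$. The two factors of $E^2$ span an invariant copy of $U$. By (M), composing with a suitable element of $O(U)$ makes the isometry a parallel transport operator. Lemma 2.1 gives:
$$(X,\langle\Gamma,\rho\rangle)\ \text{ deforms to }\ (K_2(E^2),\langle\Gamma,w\rangle).\tag{7.1}$$

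A free orbit of $x\mapsto wx+t$ has sum $(1-w^2)t$. So this map is a reflection exactly when $t\in\ker(1-w)$. Its only mirror is then the closure of the set of free orbits, a K3 surface. From (L1), (L0) and the table, $\rho$ has $N=12$, $[F_\rho]^2=6$ and $f(\rho)=9$.

**Order 4.** Suppose $g^2\in I$. Then $g\notin\mathrm{Aut}_0(X)$, so $g$ acts nontrivially on the mirror of $g^2$, by Lemma 2.2. Hence $g$ is not a reflection, and it has a fixed point of type $(i,-1)$.

Suppose $g^2$ is toral. Then $g$ has determinant 1, $\{a,b\}=\{0,\pm2\}$, and $f(g)$ is odd and at most 9. Let $N_1$ and $N_2$ count the points of types $(i,i)$ and $(i,-1)$.

- For $\{0,2\}$, we have $N_1+\frac34N_2=12$ and $N_1+N_2=3+f$. So $(N_1,N_2)=(12,0)$.
- For $\{0,-2\}$, we have $N_1+\frac34N_2=16$ and $N_1+N_2=19+f$. So $(N_1,N_2)=(4,16)$.

In both cases the points already contribute 3 to (L0), so there is no mirror.

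**Order 5.** Rationality forces $a+b=ab=-1$, so the left side of (L1) is 13. Adding (L1) for $g$ and $g^2$ gives $26=2N+28k$. So $N=13$ and $k=0$. If there were a mirror, adding (L0) for $g$ and $g^2$ would give $6\ge13\cdot\frac25+\frac{13}{10}$, which is false.

A mirror of an element of order 6 would be a K3 surface with self-intersection both 6 and 4. The cube of an element of order 9 is a translation, so such an element is not a reflection. Thus **all reflections have order 2 or 3**, and they have determinant 1.

### Reflective groups

Let $G$ be reflective. All its elements have determinant 1. By Lemma 5.1(a) and the analysis above, its elements of order 4 have $\{a,b\}=\{0,2\}$.

*Step 1: $G\cap I=\emptyset$.* Suppose $\iota\in G\cap I$, so that $\bar\iota=(-1,-1)$. A Sylow 2-subgroup containing $\iota$ embeds in $SU(2)^2$. If it contained $g$ of order 4, then $g\iota$ would have $\{a,b\}=\{0,-2\}$. So $G$ has no element of order 4.

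By Lemma 5.1(b), each of the 36 isolated fixed points of $\iota$ is fixed by a Klein group containing $\iota$. Its other two involutions are reflections at that point. The group $C_G(\iota)$ embeds in $SU(2)^2$, so it contains only one Klein group, say $\langle\iota,j\rangle$. Here $j$ is toral, and all 36 points lie on the union $F$ of its mirrors.

The remaining fixed points of $\iota$ on $F$ lie on the K3 mirror of $\iota$, where $j$ has only 8 fixed points. So $36\le|F^\iota|\le44$. But $F$ is a disjoint union of tori, none fixed pointwise by $\iota$. Hence $|F^\iota|$ is divisible by 16, a contradiction.

*Step 2: $|G|$ is odd.* Otherwise $G$ contains a toral involution $j$, say with $\bar j=(-1,1)$. Put $C=C_G(j)$, with image $\bar C\subset SU(2)^2$. By Step 1, $j$ is the only involution in $C$.

We count the pairs $(x,\langle\rho\rangle)$, where $\rho\in C$ is a reflection of order 3 and $x\in F_\rho$ is an isolated fixed point of $j$.

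(i) *$\bar C$ has at most four subgroups of order 3.* If $g\in C$ had order 5, then $jg$ would have irrational $a+b$. If $g$ had order 8, it would have $a=\pm\sqrt2$ and $b=\pm2$, again with irrational sum. So $|\bar C|$ has only the prime factors 2 and 3, and the 2-elements of $\bar C$ lie in $SU(2)\times1$ and have order at most 4. Thus $|\bar C|$ divides 24, and Sylow's theorem gives the claim.

(ii) *$C$ has at most twelve reflection subgroups of order 3.* Let $\rho\in C$ be a reflection of order 3. The involution $j$ acts on the nine-element set $I^\rho$, so $I^\rho\cap I^j\ne\emptyset$. Since $\rho$ acts on the nine-element set $I^j$, we get
$$f(j\rho)=|I^\rho\cap I^j|\ge3.$$
Distinct lifts of $\bar\rho$ have disjoint fixed sets in $I$, because $\Gamma$ acts freely on $I$. So at most three lifts of $\bar\rho$ are reflections in $C$. Now apply (i).

(iii) *Each $F_\rho$ contains at most three isolated fixed points of $j$.* Let $\alpha$ be their number. The element $j\rho$ has order 6 and $\{a,b\}=\{1,-1\}$. So it has $9+f(j\rho)\ge12$ fixed points, all isolated.

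Exactly eight of them lie on $F_\rho$. Of these, $\alpha$ contribute $\frac54$ each to (L1), and the others contribute $\frac7{12}$ each. Every fixed point off $F_\rho$ contributes at least $\frac43$. Hence
$$12\ge\tfrac54\alpha+\tfrac7{12}(8-\alpha)+4\cdot\tfrac43=10+\tfrac23\alpha,$$
and $\alpha\le3$.

(iv) *Each isolated fixed point $x$ of $j$ occurs in at least four pairs.* We have $G_x\subset C$, and $j$ is not a reflection at $x$. So $G_x$ is generated by reflections at $x$ of order 3. Its image in $\bar C$ has even order, so it has more than one subgroup of order 3. By Sylow's theorem it has four, and they are conjugate. Each is therefore the image of a reflection subgroup at $x$.

By (ii) and (iii) there are at most 36 pairs. By (iv) there are at least $12\cdot4=48$. This is a contradiction.

*Step 3: the odd case.* The image of $G$ in $SU(2)^2$ has odd order, so it is abelian. It is generated by elements of order 3, so it is $C_3$. By (7.1) we may assume that $X=K_2(E^2)$. Since $G$ is generated by reflections,
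$$G\subset\ker(1-w)\times\langle w\rangle\cong C_3^3.$$

Take a reflection $\rho\in G$. Each of its 12 isolated fixed points lies on two other mirrors. If $|G|\le9$, there are at most two other mirrors, so all 12 points lie on both. A symplectic automorphism of order 3 of a K3 surface would then have at least 12 fixed points, instead of 6.

So $|G|=27$, and we have Example 4. This completes the proof of Theorem A. ∎
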